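\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=2.5cm]{geometry}
\newcommand{\D}{\tilde{\nabla}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
\textbf{Nonlinear perturbations in the interacting vacuum:\\ energy exchange proportional to the expansion forbids structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
We ask whether structure can form when a fluid exchanges energy, but no momentum, with the vacuum at a rate proportional to the local expansion. We treat the linear interaction $Q=[\xi(V_\Lambda-V)+\sigma\rho]\theta$ and the creation-pressure interaction, for which growing perturbations have been reported. The momentum balance of the vacuum excludes these linear modes, at every wavelength. We then work with the full Einstein equations, with no symmetry and no smallness assumption. In the creation-pressure model, every solution that expands from a big bang to infinite volume has exactly homogeneous density, for dust or radiation and for every non-zero coupling. The same holds in the linear model when $\xi\le0$ or $\sigma>0$. For dust on a three-torus with $V_\Lambda>0$ it holds for all $\xi<1$ and all $\sigma$. For radiation, the remaining couplings with $\xi<4/3$ and $V_\Lambda>0$ are covered, apart from two curves, if the expansion becomes isotropic. The proofs combine an exact conservation law for the density gradient, an exact constraint linking it to the shear, and a local energy estimate for the Weyl tensor.

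\medskip
\noindent\textit{keywords:} cosmology --- dark energy --- interacting vacuum --- covariant formalism --- nonlinear perturbations.

\section{Introduction}
The accelerated expansion of the Universe is usually attributed to a constant vacuum energy. A simple generalisation lets the vacuum energy $V$ vary by exchanging energy with matter \cite{WDW}. Bruni, Maier and Wands \cite{BMW} studied a covariant exchange rate that is linear in the densities and proportional to the expansion $\theta$. Mbonye \cite{Mbonye} proposed a rate of the same type, based on a creation pressure. Any such model must also allow structure to form.

The most common assumption is that no momentum is exchanged in the frame of the matter. The flow is then irrotational and the vacuum is homogeneous in that frame \cite{WDW}. The growth of perturbations in this scenario was derived in \cite{BW} and compared with data in \cite{Martinelli,Kaeonikhom}, with the exchange rate prescribed on the background. Munyeshyaka et al.\ \cite{source} instead perturbed the covariant laws of \cite{BMW,Mbonye} in the $1+3$ formalism. From numerical solutions for dust and radiation they concluded that both models form structure and tend to $\Lambda$CDM as the couplings vanish.

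The closest earlier result points the other way. Sebastianutti, Hogg and Bruni \cite[Sec.~2.3.2]{SHB} observed that, for dust with pure energy exchange and $Q\propto\theta f(V)$, the first-order density perturbation vanishes. Their argument needs $Q$ to be independent of the matter density, so it does not cover the creation-pressure law or the linear law with $\sigma\ne0$. It also does not cover pressure. Being linear, it leaves room for structure of finite amplitude, and for structure sourced by gravitational waves at higher order.

This paper goes beyond these three restrictions. Proposition~\ref{linear} settles the linear problem posed in \cite{source}. The main result, Theorem~\ref{main}, shows that the density is homogeneous in the exact theory. It applies to an arbitrarily thin tube of flow lines, however far the solution is initially from a Friedmann--Lema\^itre--Robertson--Walker (FLRW) model. The tools have known antecedents. Covectors conserved along the flow were used in \cite{LV}, and the monotone quantity in Eq.~\eqref{X} is of the kind used by Wald \cite{Wald}. Energy estimates for the Weyl tensor in expanding spacetimes appear in \cite{Reula,Schlue}. Here the interaction law itself gives the pointwise control of the shear that closes such an estimate for dust with large data.

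Sec.~\ref{back} gives the field equations and their solution along a flow line. Sec.~\ref{pert} contains the linear and nonlinear results, and Sec.~\ref{disc} discusses them. The longer derivations are in the appendices.

We use $c=8\pi G=1$ and signature $(-+++)$. An overdot is the derivative along the fluid velocity $u^a$, and $\D_a$ is the projected derivative. Since $\sigma$ is a coupling, the shear is written $S_{ab}$, with $|S|^2=S_{ab}S^{ab}$. A scalar is called \emph{homogeneous} if its projected gradient vanishes.

\section{Background Field Equations}\label{back}
The matter has density $\rho$ and pressure $w\rho$, with constant $0\le w\le1/3$. Put $\gamma=1+w$, $m=w/\gamma$ and $\mu=\rho+V$. With pure energy exchange the field equations are
\begin{equation}\label{EFE}
G_{ab}=\gamma\rho\,u_au_b+(w\rho-V)g_{ab},\qquad \nabla_aV=-Qu_a .
\end{equation}
With $A_a=\dot u_a$, they imply
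\begin{equation}\label{cons}
\dot\rho+\gamma\theta\rho=-Q,\qquad \dot V=Q,\qquad \D_aV=0,\qquad A_a=-m\D_a\ln\rho .
\end{equation}
The two interactions, as defined in Eqs.~(7)--(10) of \cite{source}, are
\begin{equation}
Q_1=[\xi(V_\Lambda-V)+\sigma\rho]\theta,\qquad Q_2=K[(1+3w)\rho-2V]\theta .
\end{equation}
We call them Case 1 and Case 2. Both have the form
\begin{equation}\label{F}
Q=F\theta,\qquad F=\sigma\rho-\xi U,\qquad U=V-V_\Lambda .
\end{equation}
Throughout, a solution is smooth and connected, with $\rho>0$, $\theta>0$ and $Q\not\equiv0$.

\subsection{Background expansion for Case 1}
Define a local scale factor by $\dot\ell/\ell=\theta/3$, and let a prime denote $d/d\ln\ell^3$. On every flow line of every solution,
\begin{equation}\label{ode}
\rho'=-\gamma\rho-F,\qquad U'=F,\qquad \mu'=-\gamma\rho .
\end{equation}
Hence $\rho''+T\rho'+\gamma\xi\rho=0$, with $T=\gamma+\sigma+\xi$. Let
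\[
P(z)=z^2-Tz+\gamma\xi .
\]
When the roots of $P$ are real we call them $\gamma_1\le\gamma_2$ and put $\kappa=\gamma_2-\gamma_1$. For $\kappa>0$ one has, as in \cite{BMW},
\begin{equation}\label{rho}
\rho=r_1\ell^{-3\gamma_1}+r_2\ell^{-3\gamma_2},
\end{equation}
where $r_1,r_2$ are constant on each flow line. The dilution rate $\Gamma=-\rho'/\rho$ satisfies
\begin{equation}\label{Gamma}
\Gamma=\gamma+\frac F\rho=\gamma+\sigma-\frac{\xi U}\rho,\qquad \Gamma'=P(\Gamma).
\end{equation}
We shall use the values
\begin{equation}\label{values}
P(\gamma)=-\gamma\sigma,\qquad P(\gamma+\sigma)=-\sigma\xi,\qquad 9P(2/3)=(1+3w)(3\xi-2)-6\sigma .
\end{equation}

If $\sigma\neq0$, the zeros of $F$ on a flow line are isolated, because $F'=-\gamma\sigma\rho$ at each of them. If $\sigma=0$, then $\nabla_aU=\xi\theta Uu_a$, so $U$ vanishes everywhere or nowhere. Since $Q\not\equiv0$, in that case $U$ and $F$ have no zeros.

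\subsection{Background expansion for Case 2}
Case 2 is Case 1 with
\begin{equation}\label{case2}
\xi=2K,\qquad \sigma=(1+3w)K,\qquad V_\Lambda=0 .
\end{equation}
Then $9P(2/3)=-2(1+3w)<0$, so $\gamma_1<2/3<\gamma_2$ for every $K$. On an FLRW background $F=-6K\ddot a/a$, which vanishes when acceleration begins. We use $Q_2$ as the exchange rate of a true vacuum. The additional effective equation of state that \cite{Mbonye} assigns to the dark energy, which gives the $\Sigma$ terms of \cite{source}, is not part of \eqref{EFE}.

\section{Perturbations and large-scale structure}\label{pert}
\subsection{General fluid description}
The second equation in \eqref{EFE} makes the flow irrotational where $Q\ne0$, and hence everywhere by continuity. By \eqref{cons} there are local comoving coordinates with
\begin{equation}\label{metric}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad u=N^{-1}\partial_t,\qquad N=\rho^{-m},\qquad V=V(t).
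\end{equation}
In particular $V_t=dV/dt=NF\theta$ is homogeneous. Where $F\neq0$ this gives
\begin{equation}\label{Z}
\D_a\ln\theta=(m-y)\D_a\ln\rho,\qquad y=\frac{\sigma\rho}F .
\end{equation}
The next two lemmas are exact.

\begin{lemma}\label{transport}
For any smooth law $Q=F(\rho,V)\theta$,
\[
\mathcal L_u(F\D_a\rho)=-(\gamma+F_\rho-F_V)\,\theta\,F\D_a\rho .
\]
For the law \eqref{F}, $\ell^{3T}F\,\partial_i\rho$ is therefore constant on each flow line.
\end{lemma}
\begin{proof}
Let $\alpha=F\,d\rho+(\gamma\rho+F)\,dV$. By \eqref{cons}, $\alpha(u)=0$ and $\alpha_a=F\D_a\rho$. Also $d\alpha=(\gamma+F_\rho-F_V)\,d\rho\wedge dV$ and $i_u(d\rho\wedge dV)=-\theta\alpha$. Now use $\mathcal L_u\alpha=i_ud\alpha$.
\end{proof}

Define
\[
X=\tfrac13\theta^2-\mu,\qquad \cS=|S|^2-N^{-1}\D^2N .
\]

\begin{lemma}\label{constraint}
Where $F\ne0$,
\begin{equation}\label{con}
\D_a\big(N^2F\cS\big)=N^2F\,\cC\,\D_a\ln\rho ,
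\end{equation}
with
\begin{align}
\cC&=b\,\theta^2-\tfrac12(3\gamma y+1-3w)\rho-(y-2m)X,\label{C}\\
b&=y\left(\xi+\sigma+\tfrac23-\gamma-w+2\gamma y\right)-m\left(\Gamma-\gamma+\tfrac23\right).\label{b}
\end{align}
Suppose that $X/\theta^2\to0$ and $\Gamma\to\gamma_i\ne\gamma$, and let $\gamma_j$ be the other root. Then
\begin{equation}\label{lim}
\frac{\gamma\,\cC}{\theta^2}\longrightarrow
\begin{cases}
(1-\gamma_j)\left(\frac23+\gamma_i-\gamma_j\right)&\text{if }\rho/\mu\to0,\\[2pt]
\left(\frac23-\gamma_j\right)\left(1-\gamma_j+\frac12\gamma_i\right)&\text{if }\gamma\rho/\mu\to\gamma_i .
\end{cases}
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{appB}. Lemma~\ref{transport} fixes the time dependence of the density gradient without reference to gravity. Lemma~\ref{constraint} says that the shear and the pressure must make up the difference from gravitational growth.

\subsection{Linear evolution equations}
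Linearise about a flat FLRW solution with scale factor $a$, and let $\Delta_m=a^2\D^2\ln\rho$ and $Z=a^2\D^2\theta$. In \cite{source} the vacuum gradient is evolved as a third variable. By \eqref{cons} it is identically zero, so its evolution equation is in fact the constraint \eqref{Z}.

To first order $\cS=m\D^2\ln\rho$. For wavenumber $k$, Lemmas~\ref{transport} and~\ref{constraint} become
\begin{equation}\label{lin}
\Delta_m^k\propto\frac{a^{-3T}}{F\rho},\qquad \left(\cC+\frac{mk^2}{a^2}\right)\Delta^k_m=0 .
\end{equation}

\begin{proposition}\label{linear}
Let $(1+3w)(3\xi-2)<6\sigma$, and let the background have $r_2>0$ in \eqref{rho}. Then $\Delta_m^k=Z^k=0$ for every $k$, on any time interval.
\end{proposition}
The inequality holds for all small couplings in Case 1 and for all $K$ in Case 2. The condition $r_2>0$ says that the background has an early decelerating era.

\begin{proof}
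By \eqref{values}, $\gamma_1<2/3<\gamma_2$. If $\Delta^k_m\not\equiv0$, then $\cC+mk^2/a^2$ vanishes on an interval. On the background $X=0$ and $\theta^2=3\mu$, so by \eqref{ode} this expression is a meromorphic function of $\ln a$. It must then vanish identically.

Let $a\to0$ in this function. Then $\Gamma\to\gamma_2$, $\gamma\rho/\mu\to\gamma_2$ and $k^2/(a\theta)^2\to0$. If $\sigma\ne0$, then $\gamma_2\neq\gamma$, and \eqref{lim} gives
\[
\gamma\cC/\theta^2\to\left(\tfrac23-\gamma_1\right)\left(1-\gamma_1+\tfrac12\gamma_2\right)>0 .
\]
If $\sigma=0$, then $y=0$ and $\gamma_2=\gamma$, and \eqref{C} gives $\cC/\theta^2\to-\frac23m-\frac16(1-3w)<0$. Both are contradictions. Finally, $Z^k=0$ follows from \eqref{Z}.
\end{proof}

\subsection{Nonlinear evolution for the case $Q=Q_1$}
The first nonlinear result needs no global assumption.

\begin{proposition}\label{zero}
If $F$ vanishes at one event of a flow line, then $\D_a\rho=0$ on the whole flow line.
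\end{proposition}
\begin{proof}
By Lemma~\ref{transport}, $F\D_a\rho=0$ on the whole line. The zeros of $F$ on it are isolated.
\end{proof}

We call a solution \emph{eternal} if it has the form \eqref{metric} on an open set
\[
\{(t,x):\ x\in\Sigma,\ t_-(x)<t<t_+\},\qquad t_+\le\infty,
\]
with $\mu\ge0$, and with $\ell\to\infty$ as $t\to t_+$ on each flow line. Here $\Sigma$ is any connected three-manifold, for example a small ball. Any two flow lines meet the same connected slice when $t$ is close to $t_+$. The solution \emph{has a big bang} if $\ell\to0$ as $t\to t_-(x)$ on each flow line.

For some couplings we need one of two conditions as $t\to t_+$:
\begin{itemize}
\item[(A)] $\limsup 3\mu/\theta^2\le1$ on at least one flow line;
\item[(I)] $3\mu/\theta^2\to1$ and $|S|/\theta\to0$, uniformly on compact subsets of $\Sigma$.
\end{itemize}
Neither condition prescribes a rate of decay. Eternal flat FLRW solutions satisfy both.

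\begin{theorem}\label{main}
An eternal solution has $\D_a\rho=\D_a\theta=0$ everywhere in each of the following cases:
\begin{itemize}
\item[(a)] $\xi\le0$;
\item[(b)] $\xi>0$, $\sigma>0$, and the solution has a big bang;
\item[(c)] $w=0$, $0<\xi<1$, $\sigma\le0$, $V_\Lambda>0$, and (A) holds;
\item[(d)] $w>0$, $0<\xi<1+w$, $\sigma\le0$, $V_\Lambda>0$, $\gamma_2\neq1$, $\kappa\ne2/3$, and (I) holds.
\end{itemize}
\end{theorem}

We first record two facts about eternal solutions.

\emph{Late-time behaviour.} Since $\mu'=-\gamma\rho$ and $\mu\geq0$, the integral $\int^\infty\rho\,d\ln\ell$ is finite. The roots of $P$ are real, since otherwise $\rho$ would change sign. Moreover $\Gamma\le\gamma_2$ everywhere, since otherwise $\Gamma'=P(\Gamma)$ would blow up at finite $\ell$. So on each flow line
\begin{equation}\label{alt}
\Gamma\equiv\gamma_2\qquad\text{or}\qquad\Gamma<\gamma_2\ \text{ and }\ \Gamma\to\gamma_1 .
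\end{equation}
If $\xi\ne0$ the roots are non-zero, and the finite integral makes the limit of $\Gamma$ positive. In particular both roots are positive when $\xi>0$.

\emph{Extreme flow lines.} Let $\xi\ne0$. Suppose that $\Gamma$ equals a root of $P$ on some flow line, and that this value is the maximum or minimum of $\Gamma$ on the spacetime. On that line,
\begin{equation}\label{ext}
0=\D_a\Gamma=\frac{\xi U}{\rho}\,\D_a\ln\rho,\qquad\text{and hence}\qquad\D_a\rho=0 .
\end{equation}
Indeed, $U\ne0$ there. For $\sigma=0$ this was shown in Sec.~\ref{back}. For $\sigma\ne0$, $U=0$ would give $\Gamma=\gamma+\sigma$, which is not a root by \eqref{values}.

Cases (c) and (d) rest on the following result, proved in Appendix~\ref{appC}. For $\xi>0$ put
\[
(\epsilon,\cC_\infty)=
\begin{cases}
\big(0,\ (1-\gamma_2)(\tfrac23-\kappa)\big)&\text{if }V_\Lambda>0,\\[2pt]
\big(\tfrac32\gamma_1,\ (\tfrac23-\gamma_2)(1-\gamma_2+\tfrac12\gamma_1)\big)&\text{if }V_\Lambda=0 .
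\end{cases}
\]
On a flat background with $r_1>0$, $\epsilon$ is the late-time value of $-\dot H/H^2$, where $H=\theta/3$.

\begin{theorem}\label{late}
Consider an eternal solution with $\xi>0$, $V_\Lambda\ge0$, $\gamma_1\ne\gamma$ and $3\kappa<4(1-\epsilon)$. Assume (I), or assume $w=0$ and (A). If $\cC_\infty\ne0$, then $\D_a\rho=0$ everywhere. If $w=0$, $V_\Lambda>0$ and $\gamma_2<4/3$, the condition on $\cC_\infty$ is not needed.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{Z} it is enough to show that $\D_a\rho=0$.

(a) If $\xi<0$, then $\gamma_1<0$. So \eqref{alt} gives $\Gamma\equiv\gamma_2$ everywhere, and \eqref{ext} applies.

If $\xi=0$, then $\partial_t\rho=-(1+\gamma/\sigma)V_t$ is homogeneous. The difference between the densities of two flow lines is therefore constant for $t$ near $t_+$. On each line $\rho>0$ and $\liminf\rho=0$, so the difference is zero. Lemma~\ref{transport} extends $\D_a\rho=0$ to earlier times.

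(b) By \eqref{values}, $\gamma_1<\gamma<\gamma_2$. Positivity of \eqref{rho} for all $0<\ell<\infty$ gives $r_1,r_2\ge0$, so $\gamma_1\le\Gamma\le\gamma_2$ everywhere. On a line with $r_1r_2=0$ we use \eqref{ext}. On any other line $\Gamma$ runs from $\gamma_2$ to $\gamma_1$. It passes through $\gamma$, where $F=0$, and Proposition~\ref{zero} applies.

(c), (d) Here $P(\gamma)\ge0$ and $\gamma_1\gamma_2=\gamma\xi<\gamma^2$. Hence $0<\gamma_1\le\gamma_2\le\gamma$ and $\gamma_1<\gamma$, so $\kappa<4/3$. Theorem~\ref{late} applies.
\end{proof}

The argument for $\xi=0$ works unchanged for $F=\rho f(V)$, with $\sigma$ replaced by $f(V)$. Here $f$ is smooth, and $f(V)$ has no zeros unless $V$ is constant. This covers the nonlinear interaction $Q=\chi(1-V/V_\Lambda)\rho\theta$ of \cite{BMW} as well.

\subsection{Dust-dominated universe}
For $w=0$, the Raychaudhuri equation \eqref{Ray} and $\mu'=-\rho$ give
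\begin{equation}\label{X}
(\ell^2X)^{\displaystyle\cdot}=-\tfrac23\theta\,\ell^2|S|^2\le0 .
\end{equation}
This allows condition (A) to be replaced by a condition on the topology.

\begin{corollary}
Let $w=0$, $V_\Lambda>0$, $\xi<1$, and let $\sigma$ be arbitrary. Let $\Sigma$ be closed and admit no metric of positive scalar curvature, as is true of the three-torus \cite{SY}. Then every eternal solution with a big bang has homogeneous density. The big bang is not needed if $\gamma_2<4/3$ and $\xi>0$, or if $\xi\le0$.
\end{corollary}
\begin{proof}
Each late slice has a point with ${}^3R\le0$. At that point $X\ge0$, by \eqref{Gauss}. By \eqref{X}, the non-empty compact sets $\{x:X(t,x)\ge0\}$ shrink as $t$ increases. They therefore have a common point, and (A) holds on its flow line. Now apply Theorem~\ref{main}. For the last statement apply Theorem~\ref{late}, noting that $\gamma_1<1$ because $\gamma_1\gamma_2=\xi<1$.
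\end{proof}

Theorem~\ref{late} also covers the law $Q=\frac13q\theta V$ considered in \cite{SHB}, for $-1<q<0$, under (A). In that case $\gamma_1=-q/3$, $\gamma_2=1$ and $\cC_\infty=q/18$.

\subsection{Radiation-dominated universe}
For $w=1/3$, cases (a) and (b) need neither (A) nor (I). In case (d) the Laplacian of the lapse enters $\cS$, and this is why we assume (I). The excluded curves $\gamma_2=1$ and $\kappa=2/3$ stay away from the uncoupled point $(\gamma_1,\gamma_2)=(0,4/3)$.

\subsection{Nonlinear evolution for the case $Q=Q_2$}
\begin{corollary}
Let $0\le w\le1/3$ and $K\ne0$. In any solution of Case 2, $\D_a\rho$ vanishes at all times on every flow line that reaches $(1+3w)\rho=2V$. Every eternal solution with a big bang has homogeneous density and expansion.
\end{corollary}
\begin{proof}
The first statement is Proposition~\ref{zero}. By \eqref{case2}, the second is Theorem~\ref{main}(a) for $K<0$ and Theorem~\ref{main}(b) for $K>0$.
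\end{proof}
The locus $(1+3w)\rho=2V$ is where the active gravitational mass changes sign. A region in which this happens has therefore been exactly homogeneous in density throughout its history, whatever its later fate.

\section{Discussions and Conclusion}\label{disc}
Under the assumption of pure energy exchange made in \cite{source}, the two interactions do not form structure. The linear modes are excluded by Proposition~\ref{linear}. Theorem~\ref{main} shows that neither finite amplitudes nor gravitational waves restore them. By \eqref{Ray} and \eqref{Gauss}, $|S|^2$ and ${}^3R$ are then homogeneous too. The $\Lambda$CDM limit is singular: at zero coupling, small inhomogeneous perturbations of dust on the three-torus expand for ever \cite{HS}, whereas for arbitrarily small non-zero coupling every eternal solution has homogeneous density.

The conclusion depends on the form of $F$, and is not a matter of counting equations. Take the Szekeres--Szafron metric \cite{Szafron}
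\[
ds^2=-dt^2+t^4(dx^2+dy^2)+[t^2-c(z)t^{-3}]^2dz^2,\qquad t^5>c(z)>0 .
\]
It solves \eqref{EFE} for dust, with
\[
V=\frac8{t^2},\qquad \rho=\frac4{t^2}\,\frac{t^5+4c}{t^5-c},\qquad \theta=\frac{6t^5-c}{t(t^5-c)},\qquad F=-\frac{2V^2}{5V+2\rho}.
\]
This solution is eternal, has a big bang and satisfies (I). Its density is inhomogeneous whenever $c$ is not constant.

There are two natural ways to avoid the result. One is to change the covariant law while keeping the background, as suggested in \cite{SHB}. For example, $Q=f(V)\rho^m$ makes $NQ$ homogeneous automatically; for dust this is the fluid of \cite{LSV}. Analyses that prescribe $Q$ only on the background \cite{BW,Martinelli,Kaeonikhom} are thus not contradicted. The other way is to allow momentum exchange. By \eqref{ode} the combined fluid then has squared sound speed $\Gamma-1$, which becomes negative if $\Gamma\to\gamma_1<1$. Such sound speeds are known to be strongly constrained \cite{Wang}.

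Some questions remain open. For $\sigma\le0$, the ranges $\xi\ge1+w$ and $V_\Lambda=0$ are only partly covered, through Theorem~\ref{late}. Case (d) assumes (I) and omits two curves. Solutions that are not eternal are treated only by Propositions~\ref{linear} and~\ref{zero}. Finally, we have proved that the density and the expansion are homogeneous, not that the metric has a transitive isometry group.

\appendix
\section{Useful Differential Identities}\label{appA}
Let $E_{ab}$ and $B_{ab}$ be the electric and magnetic parts of the Weyl tensor, and let $\eta_{abc}$ be the spatial volume form. Angle brackets denote the projected symmetric trace-free part. For an irrotational perfect fluid with $A_a=\D_a\ln N$, the exact $1+3$ equations \cite{EvE} include
\begin{align}
\dot\theta&=-\tfrac13\theta^2-\tfrac12(1+3w)\rho+V-\cS,\label{Ray}\\
\dot S_{\langle ab\rangle}&=-\tfrac23\theta S_{ab}-S_{c\langle a}S_{b\rangle}{}^c-E_{ab}+N^{-1}\D_{\langle a}\D_{b\rangle}N,\label{shear}\\
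\dot E_{\langle ab\rangle}&=-\theta E_{ab}+\curl B_{ab}-\tfrac12\gamma\rho S_{ab}+3S_{c\langle a}E_{b\rangle}{}^c+2A^c\eta_{cd\langle a}B_{b\rangle}{}^d,\label{E}\\
\dot B_{\langle ab\rangle}&=-\theta B_{ab}-\curl E_{ab}+3S_{c\langle a}B_{b\rangle}{}^c-2A^c\eta_{cd\langle a}E_{b\rangle}{}^d,\label{B}\\
\D^bS_{ab}&=\tfrac23\D_a\theta,\qquad {}^3R=|S|^2-2X,\label{Gauss}
\end{align}
where $\curl B_{ab}=\eta_{cd\langle a}\D^cB_{b\rangle}{}^d$. Put $\cW^2=|E|^2+|B|^2$ and $J^c=\eta^{cda}E_{ab}B^b{}_d$. Then
\begin{equation}\label{J}
E\cdot\curl B-B\cdot\curl E=\D_cJ^c,\qquad |J|\le|E||B|\le\tfrac12\cW^2 .
\end{equation}

\section{The constraint equation}\label{appB}
We prove Lemma~\ref{constraint}. By \eqref{ode}, $N'/N=m\Gamma$ and $F'/F=-\xi-\Gamma y$. Differentiating $V_t=NF\theta$ in $t$ gives
\[
V_{tt}=N^2F\left[\dot\theta-\theta^2\big(\xi+\Gamma(y-m)\big)\right].
\]
Insert \eqref{Ray} and $N^2F\theta^2=V_t^2/F$. The result is $N^2F\cS=\Psi-V_{tt}$, where
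\[
\Psi=N^2F\left[V-\tfrac12(1+3w)\rho\right]-\frac{V_t^2}F\left[\xi+\tfrac13+\Gamma(y-m)\right].
\]
The function $\Psi$ depends only on $\rho$, $V$ and $V_t$, and $V$, $V_t$, $V_{tt}$ are homogeneous. So \eqref{con} holds with $N^2F\cC=\partial\Psi$, where $\partial=\rho\,\partial/\partial\rho$ at fixed $V$ and $V_t$. We have
\[
\partial F=yF,\qquad\partial N=-mN,\qquad\partial y=y(1-y),\qquad\partial\Gamma=(y-1)(\Gamma-\gamma).
\]
Therefore
\begin{align*}
\cC={}&(y-2m)\left[V-\tfrac12(1+3w)\rho\right]-\tfrac12(1+3w)\rho\\
&+\theta^2\Big\{y\left[\xi+\tfrac13+\Gamma(y-m)\right]+(y-1)\left[\gamma y+m(\Gamma-\gamma)\right]\Big\}.
\end{align*}
Using $(\Gamma-\gamma)y=\sigma$, the expression in braces equals
\[
y\left(\xi+\sigma+\tfrac13-\gamma-w+2\gamma y\right)-m(\Gamma-\gamma).
\]
Substituting $V=\theta^2/3-X-\rho$ gives \eqref{C} and \eqref{b}.

Now let $\Gamma=\gamma_i\ne\gamma$. From \eqref{values}, $\gamma\sigma=-(\gamma-\gamma_i)(\gamma-\gamma_j)$, so $\gamma y=\gamma-\gamma_j$. Also $\xi+\sigma=\gamma_i+\gamma_j-\gamma$. Hence
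\begin{equation}\label{atroot}
\gamma b=(1-\gamma_j)\left(\tfrac23+\gamma_i-\gamma_j\right),\qquad 3\gamma y+1-3w=4-3\gamma_j .
\end{equation}
This gives the first line of \eqref{lim}. In the second line $\gamma\rho/\theta^2\to\gamma_i/3$. We then subtract $\gamma_i(4-3\gamma_j)/6$ from $\gamma b$ and factorise. \qed

\section{Late-time evolution}\label{appC}
We prove Theorem~\ref{late}. Suppose that $\D_a\rho\not\equiv0$ on some flow line $x_0$. We show that the shear required by \eqref{con} is larger than \eqref{shear}--\eqref{B} allow. A subscript $0$ denotes the value on $x_0$. Note that the hypotheses imply $\epsilon<1$.

\subsection{The density gradient}
By Lemma~\ref{transport}, $F\D_a\rho\ne0$ on the whole line $x_0$. By \eqref{alt} and \eqref{ext}, $\Gamma<\gamma_2$ on it. Fix a time $t_1$ and choose coordinates centred at $x_0$ with $x^1=\rho(t_1,x)-\rho(t_1,x_0)$. Take a closed ball $|x|\le3R$ on which $F\neq0$ and $\Gamma<\gamma_2$ at $t_1$.

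All limits below are for $t\to t_+$ and are uniform on this ball. Put $a=\ell(t,x_0)$ and $\tau=\ln a$. We write $f\lesssim a^p$ if $|f|\le a^{p+o(1)}$, and $f\approx a^p$ if $|f|=a^{p+o(1)}$.

Since $\ell$ is increasing, Dini's theorem shows that $\ell\to\infty$ uniformly. Hence $\Gamma\to\gamma_1$ uniformly. By \eqref{Gamma},
\[
F/\rho\to\gamma_1-\gamma\neq0,\qquad \xi U/\rho\to\gamma_2(1-\gamma_1/\gamma)\ne0 .
\]
Now $U$ and $NF\theta$ are homogeneous. It follows that
\begin{equation}\label{ratios}
\frac\rho{\rho_0},\ \frac F{F_0},\ \frac N{N_0},\ \frac\theta{\theta_0},\ \frac\mu{\mu_0}\ \longrightarrow1,\qquad \frac{3\gamma\rho}{2\mu}\to\epsilon .
\end{equation}
For the last two limits we used $\mu\to V_\Lambda$ if $V_\Lambda>0$, and $\mu/\rho=1+U/\rho\to\gamma/\gamma_1$ if $V_\Lambda=0$.

Consequently $\ell\approx a$, $\rho\approx a^{-3\gamma_1}$ and $F\approx a^{-3\gamma_1}$. The reference rate $\bar H=(\mu_0/3)^{1/2}$ satisfies $\partial_\tau\ln\bar H\to-\epsilon$. Since $T-2\gamma_1=\kappa$, Lemma~\ref{transport} gives
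\begin{equation}\label{grad}
\partial_2\rho=\partial_3\rho=0,\qquad 0<\partial_1\ln\rho\approx a^{-3\kappa}.
\end{equation}

\subsection{Isotropisation}
We claim that
\begin{equation}\label{iso}
H/\bar H\to1,\qquad \int_{\tau_1}^\tau\sup_{|x|\le3R}\frac{|S|}{\bar H}\,d\tau'=o(\tau),
\end{equation}
where $\tau_1$ corresponds to $t_1$. Under (I) this is immediate. Assume instead that $w=0$ and that (A) holds on a line $x_*$.

We first transfer (A) to $x_0$. On $x_*$ we have $\Gamma\to\gamma_j$ with $j=1$ or $2$, and $F/U\to-\gamma_j$. Since $\theta F/U$ is homogeneous, $\theta_0/\theta_*\to\gamma_j/\gamma_1\ge1$. If $V_\Lambda>0$, then $\mu_0/\mu_*\to1$. If $V_\Lambda=0$, then $U/\mu_*\to1-\gamma_j$ and $\gamma_1<2/3$, so $\mu_0/\mu_*\to(1-\gamma_j)/(1-\gamma_1)\le1$. In both cases $\liminf X_0/\mu_0\ge0$.

By \eqref{X}, $a^2X_0$ is bounded above, while $a^2\mu_0\approx a^{2-2\epsilon}\to\infty$. Hence $X_0/\mu_0\to0$. With \eqref{ratios} this proves the first part of \eqref{iso}. Equation \eqref{X} also gives
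\[
\partial_\tau\frac{X_0}{\mu_0}=-\big(2-2\epsilon+o(1)\big)\frac{X_0}{\mu_0}-2\frac{|S|_0^2}{\mu_0},
\qquad\text{so}\qquad \int_{\tau_1}^\tau\frac{|S|_0^2}{\bar H^2}\,d\tau'=o(\tau).
\]
By \eqref{C}, $\cC/\bar H^2$ is bounded. Integrate \eqref{con} along a segment from $x_0$, on which $\rho$ is monotone, and use $\rho/\rho_0\to1$. This gives $|S|^2\le2|S|_0^2+o(\bar H^2)$ throughout the ball. The second part of \eqref{iso} follows from the Cauchy--Schwarz inequality.

\subsection{Decay of the shear}
Let $\cN=N/(N_0H_0)$ be the lapse for the time $\tau$, so that $\cN\bar H\to1$. From $\partial_\tau h_{ij}=2\cN(Hh_{ij}+S_{ij})$ and \eqref{iso}, every eigenvalue of $h_{ij}$ is $\approx a^2$. By \eqref{cons}, \eqref{Z} and \eqref{grad},
\begin{equation}\label{small}
|A|/\bar H\lesssim w\,a^{-\nu},\qquad|\D\theta|/\bar H^2\lesssim a^{-\nu},\qquad \nu=1-\epsilon+3\kappa>0 .
\end{equation}
Terms with a factor $w$ are absent for dust. Equations \eqref{shear}--\eqref{J} give
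\begin{align}
\partial_\tau\cW^2&=\cN\left[-2\theta\cW^2-\gamma\rho\,S\cdot E+O\big((|S|+|A|)\cW^2\big)\right]+2\D_c(\cN J^c),\label{dW}\\
\partial_\tau|S|^2&=\cN\left[-\tfrac43\theta|S|^2-2S\cdot E+O(|S|^3)\right]+2\D^a(S_{ab}\D^b\cN)-\tfrac43\D^a\theta\,\D_a\cN .\label{dS}
\end{align}

Choose a smooth non-increasing function $\zeta$ equal to $1$ on $(-\infty,R]$ and to $0$ on $[2R,\infty)$. Put $\phi=\zeta\big(|x|-a^{-(1-\epsilon)/2}\big)$. At late times $\phi$ is supported inside the ball and equals $1$ for $|x|\le R$. Since $\cN\big|\D|x|\big|\lesssim a^{-(1-\epsilon)}$, we also have
\begin{equation}\label{cone}
\partial_\tau\phi+\cN|\D\phi|\le0 .
\end{equation}
Fix $\delta>0$ and set $\beta=\epsilon+\delta$, $\hat W=\cW/\bar H^2$ and $\hat S=|S|/\bar H$. Define
\[
\cI=a^{-3}\int\phi^2\big(\hat W^2+\beta\hat S^2\big)\dv .
\]
The terms in $\partial_\tau\cI$ are estimated as follows.
\begin{enumerate}
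\item The volume element grows at the rate $\cN\theta=3+o(1)$. This cancels the derivative of $a^{-3}$, up to $o(1)\cI$.
\item After integration by parts, the flux term in \eqref{dW} is at most $2\phi\,\cN|\D\phi|\hat W^2$. By \eqref{cone}, its sum with the terms containing $\partial_\tau\phi$ is non-positive.
\item After integration by parts, the divergence in \eqref{dS} is at most
\[
4\beta\phi\hat S\,\frac{|\D\phi|}{\bar H}\,\cN|A|\le4\beta\,\frac{|\D\phi|^2}{\bar H^2}\,\phi^2\hat S^2+\beta\cN^2|A|^2 .
\]
Here $|\D\phi|/\bar H\lesssim a^{-(1-\epsilon)}$. By \eqref{small}, this term and the last term of \eqref{dS} contribute at most $o(1)\cI+w\,a^{-2\nu+o(1)}$.
\item The cubic terms contribute at most $\big(C\sup\hat S+o(1)\big)\cI$, for a constant $C$.
\item By \eqref{ratios} and \eqref{iso}, the remaining terms, including the derivatives of $\bar H$, are bounded up to $o(1)\cI$ by the quadratic form
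\begin{align*}
&-(6-4\epsilon)\hat W^2-\beta(4-2\epsilon)\hat S^2+2(\epsilon+\beta)\hat W\hat S\\
&\qquad\le-4(1-\epsilon)\big(\hat W^2+\beta\hat S^2\big)+\tfrac12(\beta-\epsilon)^2\hat S^2 .
\end{align*}
The last term is at most $\delta\beta\hat S^2$.
\end{enumerate}
Altogether,
\[
\partial_\tau\cI\le\big[-4(1-\epsilon)+\delta+\omega(\tau)\big]\cI+w\,a^{-2\nu+o(1)},
\]
where $\omega\ge0$ and $\int_{\tau_1}^\tau\omega\,d\tau'=o(\tau)$ by \eqref{iso}. Apply Gr\"onwall's inequality. Since $\delta$ is arbitrary,
\begin{equation}\label{decay}
a^{-3}\int_{|x|\le R}\hat S^2\dv\lesssim a^{-4(1-\epsilon)}+w\,a^{-2\nu}.
\end{equation}

\subsection{Comparison with the constraint}
Put
\[
Y=\frac{N^2F\cS}{N_0^2F_0\bar H^2}=\big(1+o(1)\big)\frac{\cS}{\bar H^2}.
\]
By \eqref{con} and \eqref{grad}, $Y$ depends only on $t$ and $x^1$, and
\begin{equation}\label{Y}
\partial_1Y=\big(1+o(1)\big)\frac{\cC}{\bar H^2}\,\partial_1\ln\rho .
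\end{equation}
Suppose that $\cC/\bar H^2\approx a^{-s}$ for $|x|\le R$, with some $s\ge0$. Then $Y$ is monotone in $x^1$ and $\partial_1Y\approx a^{-s-3\kappa}$. So at each late time, on at least one of the sets $\{|x|\le R,\ \pm x^1\ge R/2\}$, the function $\cS$ has one sign and $|\cS|/\bar H^2\ge a^{-s-3\kappa-o(1)}$.

Fix smooth functions $\psi_\pm(x)\ge0$, not identically zero, supported in these two sets. Integration by parts gives
\[
\int\psi_\pm N\cS\dv=\int N\big(\psi_\pm|S|^2+A^a\D_a\psi_\pm\big)\dv .
\]
Divide by $a^3N_0\bar H^2$. We use the lower bound on the left, and \eqref{small} and \eqref{decay} on the right. Since $2\nu\ge2(1-\epsilon)+3\kappa$, we obtain
\begin{equation}\label{final}
a^{-s-3\kappa}\lesssim a^{-4(1-\epsilon)}+w\,a^{-2(1-\epsilon)-3\kappa}.
\end{equation}
If $\cC_\infty\neq0$, then \eqref{lim} gives $s=0$. Inequality \eqref{final} then contradicts $3\kappa<4(1-\epsilon)$.

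\subsection{Dust with $\cC_\infty=0$}
It remains to treat $w=0$, $V_\Lambda>0$ and $\gamma_2<4/3$, with $\gamma_2=1$ or $\kappa=2/3$. Here $\epsilon=0$ and $\bar H$ tends to a positive constant.

If $\gamma_2=1$, then $\sigma=0$ and $\cC=-\rho/2$ exactly.

If $\kappa=2/3$, then $\gamma_1<2/3$. From $\Gamma'=P(\Gamma)$ we get $\Gamma-\gamma_1\lesssim a^{-2}$. The coefficient $b$ is a smooth function of $\Gamma$ near $\gamma_1$, and it vanishes there by \eqref{atroot}. So $b\lesssim a^{-2}$.

Next we bound $X$. By \eqref{Y}, the oscillation of $Y$ on $|x|\le R$ is $\lesssim a^{-2}$. By \eqref{decay}, its minimum there is $\lesssim a^{-4}$. Hence $|S|^2\lesssim a^{-2}$ pointwise, and \eqref{X} gives $X\lesssim a^{-2}$. Since $\rho\approx a^{-3\gamma_1}$ with $3\gamma_1<2$, Eqs.~\eqref{C} and \eqref{atroot} give
\[
\cC=-\tfrac12\big(4-3\gamma_2+o(1)\big)\rho .
\]

In both cases $s=3\gamma_1$, so $s+3\kappa=3\gamma_2<4$. This contradicts \eqref{final} and completes the proof. \qed

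\end{document}
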